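# A short proof of well-posedness for the Benjamin–Ono–Zakharov–Kuznetsov equation in weighted Sobolev spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cunha and Pastor proved that the Benjamin–Ono–Zakharov–Kuznetsov equation is locally well-posed in $H^s(\mathbb R^2)\cap L^2((1+x^2+y^2)^r\,dx\,dy)$ for $s>2$, $s\ge 2r$ and $0\le r<7/2$, under a zero-mean condition when $r\ge5/2$. We give a short, self-contained proof of the full theorem. To estimate the solution at distance $R$, we apply Duhamel's formula only to frequencies below $\sqrt R$ and bound the rest by the Sobolev norm. No derivative is lost, and no weighted energy estimate is needed.

## 1. Introduction

We consider real-valued solutions of

$$
u_t+\mathcal H\partial_x^2u+u_{xyy}+uu_x=0,\qquad u(0)=\phi, \tag{1}
$$

where $\mathcal H$ is the Hilbert transform in $x$. Write $z=(x,y)$, let $\zeta=(\xi,\eta)$ be the dual variable, and put $\hat f(\zeta)=\int e^{-iz\cdot\zeta}f\,dz$. Let $\|\cdot\|$ be the norm of $L^2(\mathbb R^2)$, and set

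$$
\langle z\rangle=(1+|z|^2)^{1/2},\qquad \|f\|_{L^2_r}=\|\langle z\rangle^rf\|,\qquad \mathcal Z_{s,r}=H^s\cap L^2_r .
$$

We say that $f\in L^1(\mathbb R^2)$ has *zero $x$-mean* if $\int f(x,y)\,dx=0$ for almost every $y$. Equivalently, $\hat f(0,\eta)=0$ for all $\eta$. For $r>1$ we have $L^2_r\subset L^1$, and $\dot{\mathcal Z}_{s,r}$ denotes the functions in $\mathcal Z_{s,r}$ with zero $x$-mean.

**Theorem 1** (Cunha–Pastor [1, Theorem 1.4]). *Let $s>2$ and $s\ge 2r$. Then (1) is locally well-posed*

1. *in $X=\mathcal Z_{s,r}$ if $0\le r<5/2$;*
2. *in $X=\dot{\mathcal Z}_{s,r}$ if $5/2\le r<7/2$.*

*More precisely, for each $M>0$ there is $T>0$ such that every $\phi\in X$ with $\|\phi\|_{H^s}\le M$ gives a unique solution $u\in C([0,T];X)$. On this set of data, $\phi\mapsto u$ is continuous from $X$ to $C([0,T];X)$.*

For $r\le1$ the condition $s\ge2r$ is automatic, so this is the full range of [1].

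### Previous proofs

For the Benjamin–Ono equation, the corresponding theorem is due to Iorio [9] for integer weights and to Fonseca and Ponce [7] for fractional weights.

The only proof of Theorem 1 that we know is the one in [1]. It adapts the weighted energy method of [7] and treats five ranges of $r$ in turn. It uses:

- the boundedness of $\mathcal H$ with $A_2$ weights;
- generalized Calderón commutator estimates;
- an interpolation inequality between weights and derivatives;
- for $r\ge5/2$, a coupled system of six weighted energy inequalities.

Weighted energy estimates also underlie the later results at lower regularity [2] and for generalized dispersion [3]. In one dimension, the relation between decay and regularity was recently sharpened in [11, 8, 5]. The proofs in [8, 5] combine weighted energy estimates with pseudo-differential calculus.

A second known approach estimates the linear group in weighted spaces [13, 6, 12]. For third-order dispersion these estimates have the form $\|U(t)f\|_{L^2_r}\lesssim\|f\|_{L^2_r}+\|f\|_{H^{2r}}$. Inserted in Duhamel's formula, they require $uu_x\in H^{2r}$. When $s=2r$, this is one derivative more than the $H^s$ bound provides.

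### What is new

The new element is the proof. It rests on one linear estimate, Proposition 4, in which the $H^{2r}$ norm falls on the solution and the forcing term needs no regularity. The nonlinearity can then be treated as the bounded potential $u_x$ multiplying $u$. This single estimate gives persistence of decay, continuity in time and continuous dependence, for integer and fractional $r$ alike.

The tools are integration by parts, Young's convolution inequality and Gronwall's lemma. None of the four ingredients listed above is used. Non-stationary phase outside the region reached by the group velocity is a classical idea from scattering theory; see Enss [4].

Sections 2–4 contain the weighted argument. Section 5 proves the standard unweighted $H^s$ theory, so that no result of [1] is assumed. Section 6 is not needed for Theorem 1. It gives short proofs of the other weighted theorems of [1], under weaker hypotheses.

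## 2. Two tail estimates

Equation (1) reads $u_t=i\omega(D)u-uu_x$, where $\omega(\zeta)=\xi\eta^2-\xi|\xi|$. We first separate the singularity of $\omega$ at $\xi=0$ from its growth at infinity.

Fix a smooth even function $\chi:\mathbb R\to[0,1]$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. Then

$$
i\omega(D)=ip(D)+K,\qquad p(\zeta)=\xi\eta^2-(1-\chi(\xi))\,\xi|\xi|,
$$

where $K$ is convolution in $x$ with the kernel $k$ given by $\hat k(\xi)=-i\chi(\xi)\xi|\xi|$. The operator $K$ is bounded on $L^2$. The symbol $p$ is real and smooth, and

$$
|\partial^\alpha p(\zeta)|\le C_\alpha\langle\zeta\rangle^2\qquad(|\alpha|\ge1). \tag{2}
$$

Let $S(t)=e^{itp(D)}$. We measure decay by the tails

$$
\tau_R(f)=\|\mathbf 1_{\{|z|>R\}}f\|.
$$

The first lemma says that frequencies $|\zeta|\ll\sqrt R$ are too slow to travel a distance $R/2$.

**Lemma 2.** *Given $T>0$, there are $\varepsilon,C>0$ such that the multiplier $P_R$ with symbol $\psi_R(\zeta)=\chi\big(\langle\zeta\rangle^2/(\varepsilon R)\big)$ satisfies*

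$$
\tau_R\big(P_RS(t)f\big)\le\tau_{R/2}(f)+CR^{-4}\|f\|\qquad(R\ge1,\ |t|\le T).
$$

*Proof.* We may assume $\varepsilon R>1$, since otherwise $P_R=0$. Each derivative of $\psi_R$ is then bounded uniformly in $R$, and the support of $\psi_R$ has area $O(R)$.

Since $P_RS(t)$ has norm at most $1$ on $L^2$, the part of $f$ in $\{|z|>R/2\}$ contributes at most $\tau_{R/2}(f)$. The rest of $f$ reaches $\{|z|>R\}$ only through the values on $\{|z|>R/2\}$ of the convolution kernel

$$
G(z)=\frac1{4\pi^2}\int e^{i|z|\Phi(\zeta)}\psi_R(\zeta)\,d\zeta,\qquad \Phi(\zeta)=\frac{z\cdot\zeta+tp(\zeta)}{|z|}.
$$

Fix $|z|>R/2$ and let $\partial=\frac z{|z|}\cdot\nabla_\zeta$. On the support of $\psi_R$ we have $\langle\zeta\rangle^2\le2\varepsilon|z|$. By (2), if $\varepsilon=\varepsilon(T)$ is small, then on this support

$$
\partial\Phi=1+\frac{t\,\partial p}{|z|}\ge\frac12,\qquad |\partial^j\Phi|\le C_j\quad(j\ge1).
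$$

Integrate by parts seven times, using $e^{i|z|\Phi}=(i|z|\,\partial\Phi)^{-1}\partial e^{i|z|\Phi}$. This gives $|G(z)|\lesssim R|z|^{-7}$. Hence $\int_{|z|>R/2}|G|\,dz\lesssim R^{-4}$, and Young's inequality completes the proof. ∎

The second lemma is the source of the thresholds $5/2$ and $7/2$.

**Lemma 3.** *For $R\ge1$,*

$$
\tau_R(Kf)\lesssim\tau_{R/2}(f)+
\begin{cases}
R^{-2}\|f\| &\text{if } f\in L^2,\\
R^{-5/2}\|f\|_{L^2_{7/4}} &\text{if } f\in L^2_{7/4},\\
R^{-7/2}\|f\|_{L^2_{7/4}} &\text{if } f\in L^2_{7/4}\text{ has zero } x\text{-mean.}
\end{cases}
$$

*Proof.* The function $\hat k$ is bounded with compact support, and $(\hat k)'''$ and $(\xi\hat k)''''$ are finite measures. Therefore $|k(x)|\lesssim\langle x\rangle^{-3}$ and $|k'(x)|\lesssim\langle x\rangle^{-4}$.

Write $k=\chi(2x/R)k+k_R$. The first piece is supported in $|x|\le R/2$, so it contributes at most $\|k\|_{L^1}\tau_{R/2}(f)$. The second piece vanishes for $|x|\le R/4$ and satisfies the same pointwise bounds as $k$. Thus

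$$
\|k_R\|_{L^1}\lesssim R^{-2},\qquad\|k_R\|_{L^2}\lesssim R^{-5/2},\qquad\|k_R'\|_{L^2}\lesssim R^{-7/2}.
$$

Fix $y$. By Young's inequality, $\|k_R*f\|_{L^2_x}$ is at most $\|k_R\|_{L^1}\|f\|_{L^2_x}$, and also at most $\|k_R\|_{L^2}\|f\|_{L^1_x}$. If $\int f\,dx=0$, then

$$
\|k_R*f\|_{L^2_x}=\Big\|\int\big(k_R(\cdot-x')-k_R\big)f(x',y)\,dx'\Big\|_{L^2_x}\le\|k_R'\|_{L^2}\|xf\|_{L^1_x}.
$$

Finally, $\|\langle x\rangle f\|_{L^1_x}\lesssim\|\langle x\rangle^{7/4}f\|_{L^2_x}$ by Cauchy–Schwarz. Taking $L^2_y$ norms gives the three estimates. ∎

## 3. The linear estimate

**Proposition 4.** *Let $0<r<7/2$, $a\in C([0,T];L^\infty)$ and $F\in C([0,T];L^2_r)$. Let $v\in C([0,T];H^{2r})$ solve*

$$
v_t=i\omega(D)v+av+F,\qquad v(0)\in L^2_r .
$$

*If $r\ge5/2$, assume also that each $v(t)$ has zero $x$-mean. Then $v\in C([0,T];L^2_r)$ and*

$$
\sup_t\|v(t)\|_{L^2_r}\le CB,\qquad B:=\|v(0)\|_{L^2_r}+\sup_t\|F(t)\|_{L^2_r}+\sup_t\|v(t)\|_{H^{2r}},
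$$

*where $C$ depends only on $r$, $T$ and an upper bound for $|a|$.*

*Proof.* Throughout, $R=4^j$ with $j\ge1$. Let $\gamma$ be the smallest of the numbers $2,\frac52,\frac72$ that exceeds $r$. We shall use the bound

$$
\tau_{R/2}(Kv(t))\lesssim\tau_{R/4}(v(t))+R^{-\gamma}B. \tag{3}
$$

For $r<2$ this is the first case of Lemma 3, and we run the proof below for these $r$ first. For $r\ge2$, the result for $r=7/4$ then gives $\|v(t)\|_{L^2_{7/4}}\lesssim B$, so (3) follows from the other two cases of Lemma 3.

**An inequality for the tails.** Apply Duhamel's formula to the low frequencies only:

$$
v(t)=(1-P_R)v(t)+P_RS(t)v(0)+\int_0^tP_RS(t-t')\,(Kv+av+F)(t')\,dt'.
$$

Put $e_j(t)=4^{jr}\tau_{4^j}(v(t))$ for $j\ge0$. These functions are finite and continuous because $v\in C([0,T];L^2)$, and $e_0\le B$. Lemma 2, (3) and the bound $\tau_{R/2}(av)\le\|a\|_{L^\infty}\tau_{R/4}(v)$ give

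$$
e_j(t)\lesssim b_j(t)+\int_0^te_{j-1}(t')\,dt'\qquad(j\ge1), \tag{4}
$$

where

$$
b_j(t)=R^r\Big(\|(1-P_R)v(t)\|+\tau_{R/2}(v(0))+\int_0^T\tau_{R/2}(F(t'))\,dt'+R^{-\gamma}B\Big).
$$

**Summation.** For every $\rho>0$, the geometric sum $\sum_{R<\rho}R^{2r}$ is $O(\rho^{2r})$. Also, $1-\psi_R(\zeta)$ vanishes unless $R<2\langle\zeta\rangle^2/\varepsilon$. Summing under the integral sign, in $z$ and in $\zeta$ respectively, we get

$$
\sum_RR^{2r}\tau_{R/2}(f)^2\lesssim\|f\|_{L^2_r}^2,\qquad\sum_RR^{2r}\|(1-P_R)f\|^2\lesssim\|f\|_{H^{2r}}^2 .
$$

Since $r<\gamma$, it follows that $b=(b_j)$ is a continuous map from $[0,T]$ to $\ell^2$, with $\|b(t)\|_{\ell^2}\lesssim B$.

Let $E_N=(\sum_{j=0}^Ne_j^2)^{1/2}$. By (4) and Minkowski's inequality,

$$
E_N(t)\lesssim B+\int_0^tE_N(t')\,dt'
$$

uniformly in $N$. Gronwall's lemma and the limit $N\to\infty$ give $\|e(t)\|_{\ell^2}\lesssim B$. Decomposing into the annuli $4^j<|z|\le4^{j+1}$, we have

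$$
\|\mathbf 1_{\{|z|>4^J\}}v(t)\|_{L^2_r}\lesssim\|e(t)\|_{\ell^2(j\ge J)}\qquad(J\ge0). \tag{5}
$$

The case $J=0$, together with $\|v(t)\|\le B$, proves the estimate.

**Continuity.** By (4), for $J\ge1$,

$$
\|e(t)\|_{\ell^2(j\ge J)}\lesssim\|b(t)\|_{\ell^2(j\ge J)}+\int_0^T\|e(t')\|_{\ell^2(j\ge J-1)}\,dt'.
$$

As $J\to\infty$, the first term on the right tends to $0$ uniformly in $t$, because $b([0,T])$ is compact in $\ell^2$. The second tends to $0$ by dominated convergence. By (5), $v$ is therefore the uniform limit in $L^2_r$ of the functions $\mathbf 1_{\{|z|\le4^J\}}v$, each of which belongs to $C([0,T];L^2_r)$. ∎

## 4. Proof of Theorem 1

We use the standard unweighted result, which is proved in Section 5.

**Proposition 5.** *Let $s>2$ and $M>0$. There is $T>0$ such that, for $\|\phi\|_{H^s}\le M$, problem (1) has a unique solution $u\in C([0,T];H^s)$. It satisfies $\|u(t)\|_{H^s}\le2M$, and $\phi\mapsto u$ is continuous from this ball of $H^s$ to $C([0,T];H^s)$.*

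This gives uniqueness and settles the case $r=0$. Let $r>0$ and $\phi\in X$, and let $u$ be the $H^s$ solution. Since $s\ge2r$ and $s>2$, we have $u\in C([0,T];H^{2r})$ and $u_x\in C([0,T];L^\infty)$.

**Persistence.** If $r<5/2$, Proposition 4 with $v=u$, $a=-u_x$ and $F=0$ gives $u\in C([0,T];L^2_r)$.

If $r\ge5/2$, the case $r=2$ shows that $u(t)\in L^1$. Both sides of Duhamel's formula

$$
\hat u(\zeta,t)=e^{it\omega(\zeta)}\hat\phi(\zeta)-\frac{i\xi}2\int_0^te^{i(t-t')\omega(\zeta)}\,\widehat{u^2}(\zeta,t')\,dt' \tag{6}
$$

are then continuous in $\zeta$. Setting $\xi=0$ gives

$$
\hat u(0,\eta,t)=\hat\phi(0,\eta). \tag{7}
$$

So $u(t)$ has zero $x$-mean, and Proposition 4 applies as before. In both cases $u\in C([0,T];X)$.

**Continuous dependence.** Let $\phi_n\to\phi$ in $X$ with $\|\phi_n\|_{H^s}\le M$, and let $u_n$ be the corresponding solutions. The difference $v=u_n-u$ satisfies the hypotheses of Proposition 4 with $a=-\partial_xu_n$ and $F=-uv_x$. Here $|a|\lesssim M$ and $\|F\|_{L^2_r}\lesssim\|u\|_{L^2_r}\|v\|_{H^s}$. Hence

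$$
\sup_t\|u_n-u\|_{L^2_r}\lesssim\|\phi_n-\phi\|_{L^2_r}+\Big(1+\sup_t\|u\|_{L^2_r}\Big)\sup_t\|u_n-u\|_{H^s}.
$$

The right side tends to $0$ by Proposition 5. This proves Theorem 1. ∎

## 5. The unweighted theory

We prove Proposition 5 by the classical energy method. Continuity of the flow comes from a frequency weight, as in Koch and Tzvetkov [10].

For $A\ge1$ let $m(\rho)=\rho^s\min(1,\rho/A)$, $\Lambda=m(\langle D\rangle)$ and $[f]_A=\|\Lambda f\|$. Then $[f]_1=\|f\|_{H^s}$, and for $f\in H^s$,

$$
[f]_A\le\|f\|_{H^s}\le A^s\|f\|+[f]_A,\qquad\lim_{A\to\infty}[f]_A=0. \tag{8}
$$

Implicit constants below do not depend on $A$.

**Energy inequality.** The function $n(\rho)=m(\rho)/\rho$ is increasing, $n(2\rho)\le2^sn(\rho)$, and $0\le m'\le(s+1)n$. Put $\rho=\langle\zeta_1+\zeta_2\rangle$ and $\rho_i=\langle\zeta_i\rangle$. Since $|\rho-\rho_2|\le\rho_1$,

$$
\rho_2|m(\rho)-m(\rho_2)|\lesssim\rho_1\rho_2\big(n(\rho_1)+n(\rho_2)\big)=\rho_2m(\rho_1)+\rho_1m(\rho_2).
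$$

Let $f\in L^2$ be real, with $\hat f$ compactly supported. By Young's inequality and $s>2$,

$$
\|\Lambda(ff_x)-f\Lambda f_x\|\lesssim\|\langle\zeta\rangle\hat f\|_{L^1}[f]_A\lesssim\|f\|_{H^s}[f]_A .
$$

Since $(f\Lambda f_x,\Lambda f)=-\frac12\int f_x(\Lambda f)^2$, we obtain

$$
2\,|(\Lambda(ff_x),\Lambda f)|\le C_0\|f\|_{H^s}[f]_A^2. \tag{9}
$$

**Differences.** Suppose that $u,\tilde u\in C([0,T];H^s)$ solve the equation in (1) with right-hand sides $Q,\tilde Q\in C([0,T];L^2)$. Since $i\omega(D)$ is skew-symmetric from $H^{3/2}$ to $H^{-3/2}$,

$$
\frac d{dt}\|u-\tilde u\|^2=-\frac12\int(u+\tilde u)_x(u-\tilde u)^2+2(Q-\tilde Q,u-\tilde u).
$$

Therefore

$$
\sup_t\|u-\tilde u\|\lesssim\|u(0)-\tilde u(0)\|+\sup_t\|Q-\tilde Q\|, \tag{10}
$$

with a constant depending on $T$ and the $H^s$ bounds. This proves uniqueness. Taking $\tilde u=0$ in the identity also shows that solutions of (1) conserve the $L^2$ norm.

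**Existence.** Let $\Pi_N$ be the Fourier projection onto $\{|\zeta|\le N\}$. Solve the ordinary differential equation

$$
\partial_tu_N=i\omega(D)u_N-\Pi_N(u_N\partial_xu_N),\qquad u_N(0)=\Pi_N\phi,
$$

among the real functions in $\Pi_NL^2$. By (9),

$$
\frac d{dt}[u_N]_A^2\le C_0\|u_N\|_{H^s}[u_N]_A^2.
$$

Let $T=1/(2C_0M)$. The case $A=1$ and a continuity argument show that $u_N$ exists on $[0,T]$, with $\|u_N\|_{H^s}\le2M$. Gronwall's lemma then gives

$$
[u_N(t)]_A\le2[\phi]_A\qquad(A\ge1,\ 0\le t\le T). \tag{11}
$$

The function $u_N$ solves the equation in (1) with right-hand side $(1-\Pi_N)(u_N\partial_xu_N)$. Its $L^2$ norm is at most $N^{-1}\|u_N\partial_xu_N\|_{H^1}\lesssim M^2/N$. By (10), $(u_N)$ is Cauchy in $C([0,T];L^2)$. By (8) and (11),

$$
\limsup_{N,N'\to\infty}\ \sup_t\|u_N-u_{N'}\|_{H^s}\le4[\phi]_A .
$$

Letting $A\to\infty$ shows that $(u_N)$ converges in $C([0,T];H^s)$. Its limit $u$ solves (1) and satisfies (11).

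**Continuous dependence.** For data $\phi,\tilde\phi$ in the ball of radius $M$, (8), (10) and (11) give

$$
\sup_t\|u-\tilde u\|_{H^s}\le CA^s\|\phi-\tilde\phi\|+4[\phi]_A+2\|\phi-\tilde\phi\|_{H^s}.
$$

Let $\tilde\phi\to\phi$ in $H^s$, and then let $A\to\infty$. ∎

## 6. Complements

### Lipschitz weights

Let $w\ge0$ be any Lipschitz function on $\mathbb R^2$, scaled so that its Lipschitz constant is at most $1$. Redefine $\tau_R(f)=\|\mathbf 1_{\{w>R\}}f\|$ and $\|f\|_{L^2_r}=\|\langle w\rangle^rf\|$.

If $w(z)>R$ and $w(z')\le R/2$, then $|z-z'|>R/2$. This is the only geometric fact about the weight used in Lemma 2 and in the first case of Lemma 3. Sections 3 and 4 therefore apply for $r<2$, with $w$ in place of $|z|$.

Thus (1) is locally well-posed in $H^s\cap L^2(w^{2r}dz)$ for $0<r<2$, $s>2$ and $s\ge2r$. The case $r=1$ is [1, Theorem 1.3], without its assumptions on the second and third derivatives of $w$.

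### Sharpness of the thresholds

The next statement contains [1, Theorems 1.5 and 1.6], where $u$ is assumed to lie in $\mathcal Z_{5,5/2}$, respectively $\mathcal Z_{7,7/2}$, at the given times. The idea of detecting a jump at $\xi=0$ is that of [7, 1].

**Theorem 6.** *Let $u\in C([0,T];\mathcal Z_{4,2})$ solve (1).*

*(a) If $|x|^{5/2}u(t)\in L^2$ at two different times, then $\hat u(0,\eta,t)=0$ for all $\eta$ and $t$.*

*(b) If $|x|^{7/2}u(t)\in L^2$ at three different times, then $u\equiv0$.*

*Proof.* Let $\sigma=5/2$ in (a) and $\sigma=7/2$ in (b). Translate time so that the earliest given time is $0$. Put $\phi=u(0)$, and let $t>0$ be another of the given times.

Apply the Gagliardo–Nirenberg inequality $\|f\|_{L^\infty}\lesssim\|f\|^{3/4}\|f\|_{H^4}^{1/4}$ to $u$ times a unit bump function centered at $z$. This gives $|u(z,t')|\lesssim\langle z\rangle^{-3/2}$. Hence $u^2$ is bounded in $L^2_{7/2}$, uniformly in time.

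Insert in (6) the identity

$$
e^{i\theta\omega}=e^{i\theta\xi\eta^2}\cos(\theta\xi^2)-i\xi|\xi|\,q_\theta,\qquad q_\theta=e^{i\theta\xi\eta^2}\,\frac{\sin(\theta\xi^2)}{\xi^2}.
$$

We obtain $\hat u(t)=g-i\xi|\xi|h$, where

$$
h=q_t\hat\phi-\frac{i\xi}2\int_0^tq_{t-t'}\,\widehat{u^2}(t')\,dt',
$$

and $g$ is the same expression with $e^{i\theta\xi\eta^2}\cos(\theta\xi^2)$ in place of $q_\theta$. Both multipliers are smooth in $(\theta,\xi,\eta)$.

By Plancherel and Fubini, for almost every $\eta$ the functions $\hat\phi(\cdot,\eta)$ and $\hat u(\cdot,\eta,t)$ lie in $H^\sigma(\mathbb R)$, and $\widehat{u^2}(\cdot,\eta,\cdot)\in L^1([0,t];H^\sigma(\mathbb R))$. Fix such an $\eta$. Then $g$ and $h$ lie in $H^\sigma_{\rm loc}(\mathbb R)$, and hence so does $\xi|\xi|h$.

Multiplication by a locally Lipschitz function preserves $H^{1/2}_{\rm loc}$, and a function in $H^{1/2}_{\rm loc}$ cannot have a jump. Both facts follow directly from the expression $\iint|f(\xi)-f(\xi')|^2|\xi-\xi'|^{-2}\,d\xi\,d\xi'$ for the squared seminorm. Thus

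$$
(\xi|\xi|h)''=2\operatorname{sgn}(\xi)h+4|\xi|h'+\xi|\xi|h''\in H^{1/2}_{\rm loc}
$$

forces $h(0)=0$. Since $h(0)=t\hat\phi(0,\eta)$ and $\hat\phi$ is continuous, (7) gives (a).

If $\sigma=7/2$, we differentiate once more, using $h(0)=0$:

$$
(\xi|\xi|h)'''=6\operatorname{sgn}(\xi)h'+6|\xi|h''+\xi|\xi|h'''\in H^{1/2}_{\rm loc}.
$$

This forces $h'(0)=0$. Since $\hat\phi(0,\eta)=0$, that condition reads

$$
\int_0^t\Big(1-\frac{t'}t\Big)\widehat{u^2}(0,\eta,t')\,dt'=-2i\,\partial_\xi\hat\phi(0,\eta)\qquad\text{for almost every }\eta.
$$

The right side does not depend on $t$, and the left side is continuous in $\eta$. So at $\eta=0$ the left side has the same value for the two given positive times $t$. By conservation of the $L^2$ norm, that value is $t\|\phi\|^2/2$. Hence $\phi=0$ and $u\equiv0$. ∎
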